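\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Least area surfaces in cusped three-manifolds]{A Short Existence Proof for Least Area Surfaces in Cusped Hyperbolic Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Huang and Wang: every closed immersed incompressible surface of genus at least two in a cusped hyperbolic 3-manifold is homotopic to a least area immersion. We minimize directly in the hyperbolic metric, and one piecewise affine retraction shows that a minimizing sequence cannot pinch a curve. The proof needs no subgroup separability, no change of metric and no barriers.
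\end{abstract}

\maketitle

\section{Introduction}

\subsection{Least area surfaces in hyperbolic 3-manifolds}
A map of a closed surface into a Riemannian 3-manifold is \emph{incompressible} if it is injective on fundamental groups, and \emph{least area} if no homotopic map has smaller area. When the 3-manifold is closed and hyperbolic, Schoen and Yau \cite{SY79} and Sacks and Uhlenbeck \cite{SU82} find a least area map in each incompressible homotopy class. They minimize energy first over maps, and then over conformal structures on the surface.

In a \emph{cusped} hyperbolic 3-manifold $M$, that is, a complete noncompact one of finite volume, the second step meets an obstacle. A simple closed curve on the surface may be homotopic into a cusp, and such a curve can be pinched while the energy stays bounded \cite[Theorem 7.1]{GW07}.

Noncompact least area surfaces in $M$ were constructed by Ruberman \cite{Rub87} and by Hass, Rubinstein and Wang \cite{HRW99}. Collin, Hauswirth, Mazet and Rosenberg \cite{CHMR17} treated closed embedded non-separating surfaces, and Huang and Wang \cite{HW17} treated closed immersed ones. These last two papers truncate the cusps, change the metric near the new boundary, and show that an embedded minimizer avoids the altered region. To reach immersed surfaces, \cite{HW17} passes to a finite cover, using the deep theorem that $\pi_1(M)$ is subgroup separable and the embeddedness theorem of \cite{FHS83}. Jiang and Vargas Pallete \cite[\S3]{JVP25} obtain minimizers for more general metrics on $M$, again starting from the embedded case.

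As in \cite{HW17}, we take $M$ to be oriented.

\subsection{Main result}
We give a direct proof of the following.

\begin{theorem}[{\cite[Theorem 1.1]{HW17}}]\label{main}
Let $M$ be a cusped hyperbolic 3-manifold and $S$ a closed orientable surface of genus at least two. Every incompressible map $f:S\to M$ is homotopic to a least area minimal immersion.
\end{theorem}

The embedded case becomes a consequence of the theorem, instead of a step in its proof.

\begin{cor}[{\cite[Theorem B]{CHMR17}}]\label{embedded}
If moreover $f$ is an embedding with non-separating image, then $f(S)$ is isotopic to an embedded least area surface.
\end{cor}

Huang and Wang also estimate, in terms of their finite cover, how far the minimizer enters the cusps. That estimate is not part of Theorem \ref{main}, and our argument does not recover it.

\subsection{Outline of the proof}
A minimizing sequence of harmonic maps subconverges away from a system of pinched curves. Each pinched curve leaves two ends, which go out a cusp of $M$. We retract both ends into a tent of fixed width and large height $h$, and join them along its ridge. This saves area at least $1/h$ and costs only $O(1/h^2)$. The result is a closed surface in the given homotopy class with area below the infimum. So no curve is pinched, and the limit is a minimizer.

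The framework is that of \cite{SY79,SU82}, and excluding degeneration by a strict area inequality goes back to Douglas \cite{Dou39}. Limits of energy minimizing sequences on pinched surfaces were recently used for representations into $\PSL_2(\R)$ by Deroin and Tholozan \cite{DT26} and by Lin \cite{Lin26}. The lower bound for the area of an end is standard (see \cite[\S4]{HRW99}). A comparison of $1/h$ with $1/h^2$ also underlies \cite[\S5]{HW17}, where the competitor is an embedded piece of a cusp torus. Our contribution is to make the comparison in a cyclic cover, after passing to the limit. The ends are then fixed, so we need neither embeddedness nor a uniform estimate in the cusps.

\subsection{Organization}
The classical results we use are stated in \S\ref{sec:prelim}. The area comparison is in \S\ref{sec:tent}, and the theorem and its corollary are proved in \S\ref{sec:proof}.

\section{Preliminary}\label{sec:prelim}

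\subsection{Cusps, area and energy}
Write $M=\HH^3/\Gamma$, where $\Gamma\subset\PSL_2(\C)$ is discrete and torsion free, and let $g$ be its metric. The stabilizer in $\Gamma$ of any point of $\partial\HH^3$ is abelian. The manifold $M$ is the union of a compact core and finitely many disjoint cusps, each with fundamental group $\Z^2$.

The area of a Lipschitz map of a surface is the integral of its Jacobian. Set
\[
a=\inf\{\Area(v)\ :\ v:S\to M \text{ is Lipschitz and homotopic to } f\}.
\]
By mollification, smooth maps give the same infimum. Replacing $f$ by $f\circ\phi$, for a diffeomorphism $\phi$ of $S$, does not change $a$.

The energy $E(v,\sigma)=\frac12\int|dv|^2\,dA_\sigma$ depends only on the conformal class of the metric $\sigma$ on the domain. We have $\Area(v)\le E(v,\sigma)$, and for finite energy equality holds exactly when $v$ is weakly conformal.

\subsection{Harmonic maps and degenerating surfaces}

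\begin{theorem}[\cite{Don87,Cor88}]\label{exist}
If $f_*\pi_1(S)$ fixes no point of $\partial\HH^3$, then for every metric $\sigma$ on $S$ there is a smooth harmonic map that minimizes $E(\cdot,\sigma)$ in the homotopy class of $f$.
\end{theorem}

This applies to our $f$, since $f_*\pi_1(S)$ is nonabelian. The next statement is the usual consequence of the Bochner formula for a nonpositively curved target, the mean value inequality and elliptic regularity.

\begin{theorem}[see \cite{ES64}]\label{interior}
Let $\sigma_n\to\sigma$ in $C^\infty_{\rm loc}$ be metrics on a surface without boundary, and let $u_n$ be $\sigma_n$-harmonic maps to $M$ with uniformly bounded energy. Then $|du_n|$ is uniformly bounded on each compact set. If the images of each compact set also stay in a bounded subset of $M$, then a subsequence converges in $C^\infty_{\rm loc}$ to a $\sigma$-harmonic map.
\end{theorem}

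We use Deligne--Mumford compactness in the following form; see \cite[Chapter IV]{Hum97} or \cite[Appendix]{RT18}.

\begin{theorem}\label{DM}
Let $\sigma_n$ be hyperbolic metrics on $S$. After passing to a subsequence, there are diffeomorphisms $\phi_n$ of $S$ and a finite, possibly empty, union $C\subset S$ of disjoint essential simple closed curves, such that $\phi_n^*\sigma_n$ converges in $C^\infty_{\rm loc}(S\setminus C)$ to a complete hyperbolic metric $\sigma$ of finite area.
\end{theorem}

Each end of $(S\setminus C,\sigma)$ is a cusp. It therefore has a closed neighborhood conformal to the half-cylinder $Z=[0,\infty)\times S^1$, where $S^1=\R/\Z$.

\subsection{Branch points}
A nonconstant weakly conformal harmonic map is a minimal immersion away from isolated branch points. A branch point is \emph{false} if some neighborhood of it has an embedded surface as its image, and \emph{true} otherwise. The following results, which are needed equally for closed 3-manifolds, are reviewed in \cite[\S\S2--3]{Gul13}.

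\begin{theorem}\label{branch}
Let $u$ be a nonconstant weakly conformal harmonic map from a closed Riemann surface $S$ to a Riemannian 3-manifold.
\begin{enumerate}
\item If $u$ is least area, it has no true branch points \cite{Oss70,Gul73}.
\item We can write $u=u'\circ p$, where $p:S\to S'$ is a branched covering of closed oriented surfaces and $u'$ is a branched immersion with no false branch points \cite[Theorem 4.5]{Gul75}.
\end{enumerate}
\end{theorem}

\section{Joining Two Ends in a Cyclic Cover}\label{sec:tent}

Let $\gamma\in\Gamma$ be nontrivial, and let $Y=\HH^3/\langle\gamma\rangle$.

\begin{lem}\label{tent}
Let $v_1,v_2:Z\to Y$ be smooth maps of finite energy whose boundary loops $v_1(0,\cdot)$ and $v_2(0,\cdot)$ both represent $\gamma$. Then these loops are joined by a Lipschitz homotopy $w:[0,1]\times S^1\to Y$ with
\[
\Area(w)<\Area(v_1)+\Area(v_2).
\]
\end{lem}

\begin{proof}
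Let $\ell_i(s)$ be the length of the loop $v_i(s,\cdot)$. By Cauchy--Schwarz, $\int_0^\infty\ell_i(s)^2\,ds\le 2E(v_i)<\infty$, so $\inf_s\ell_i(s)=0$. Hence $\gamma$ is parabolic, and we may write
\[
Y=\{(x,y,t)\ :\ x\in\R/\Z,\ y\in\R,\ t>0\},\qquad
g=\frac{dx^2+dy^2+dt^2}{t^2}.
\]
An essential loop of length $\ell$ has Euclidean length at least $1$, so it has a point with $t\ge1/\ell$. Since $\log t$ is $1$-Lipschitz, the whole loop lies in $\{t\ge e^{-\ell}/\ell\}$. Thus each $v_i$ has loops $v_i(s,\cdot)$ lying arbitrarily high.

Put $\alpha=\Area(v_1)+\Area(v_2)<\infty$. Choose $W>0$, and then $h>\alpha W^2$, so that both boundary loops lie in $\{|y|\le W/2,\ t\le h/2\}$. Choose $s_i$ so that $v_i(s_i,\cdot)$ lies in $\{t>2h\}$, and let $\bar v_i$ be the restriction of $v_i$ to $[0,s_i]\times S^1$.

We first bound the area of $\bar v_i$ above height $h$. The projection $(x,y,t)\mapsto(x,0,t)$ does not increase area. It takes $\bar v_i$ to a homotopy in the cylinder $\{y=0\}$ between essential loops on opposite sides of the band $\{h\le t\le2h\}$. Such a homotopy covers the band. Therefore
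\begin{equation}\label{gain}
\Area\big(\bar v_i|_{\{t\circ\bar v_i\ge h\}}\big)\ \ge\ \int_h^{2h}\frac{dt}{t^2}=\frac1{2h}.
\end{equation}

Now let $b(t)=W(1-t/h)$. The tent $T=\{t\le h,\ |y|\le b(t)\}$ contains both boundary loops, and its ridge is the circle $R=\{y=0,\ t=h\}$. Define a locally Lipschitz retraction $P:Y\to T$ by
\[
P(x,y,t)=
\begin{cases}
(x,y,t) & \text{if } t\le h \text{ and } |y|\le b(t),\\
(x,\pm b(t),t) & \text{if } t\le h \text{ and } \pm y\ge b(t),\\
(x,0,h) & \text{if } t\ge h.
\end{cases}
\]
On $\{t<h\}$ the map $P$ preserves $t$ and has Euclidean Lipschitz constant $(1+W^2/h^2)^{1/2}$, so it multiplies hyperbolic area by at most $1+W^2/h^2$. It maps $\{t\ge h\}$ into $R$, so that part contributes no area. By \eqref{gain} and the choice of $h$,
\begin{align*}
\Area(P\circ\bar v_1)+\Area(P\circ\bar v_2)
&\le\Big(1+\frac{W^2}{h^2}\Big)\Big(\alpha-\frac1h\Big)\\
&<\alpha+\frac{\alpha W^2}{h^2}-\frac1h\ <\ \alpha.
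\end{align*}

Each $P\circ\bar v_i$ is a homotopy from $v_i(0,\cdot)$ to a loop in $R$. These two loops in $R$ have the same degree, so they are joined by a Lipschitz homotopy within $R$, which has zero area. Concatenating the three homotopies gives $w$.
\end{proof}

\section{Proof of Main Results}\label{sec:proof}

\subsection{The limit of a minimizing sequence}
Let $v$ be a smooth map homotopic to $f$, fix a metric $\sigma_0$ on $S$, and put $g_\varepsilon=v^*g+\varepsilon\sigma_0$. Then $v$ is $1$-Lipschitz on $(S,g_\varepsilon)$, so
\[
E(v,g_\varepsilon)\le\Area(S,g_\varepsilon)\longrightarrow\Area(v)\qquad(\varepsilon\to0).
\]
By uniformization and Theorem \ref{exist}, there are therefore hyperbolic metrics $\sigma_n$ on $S$ and $\sigma_n$-harmonic maps $u_n$ homotopic to $f$ with $E(u_n,\sigma_n)\to a$.

Apply Theorem \ref{DM}, and replace $\sigma_n$ and $u_n$ by $\phi_n^*\sigma_n$ and $u_n\circ\phi_n$. Now $\sigma_n\to\sigma$ on $S\setminus C$, the energies are unchanged, each $u_n$ is incompressible, and
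\begin{equation}\label{lower}
\text{every Lipschitz map homotopic to some $u_n$ has area at least $a$.}
\end{equation}

By Theorem \ref{interior}, $|du_n|$ is uniformly bounded on compact subsets of $S\setminus C$. The fundamental group of each component of $S\setminus C$ is nonabelian and injects into $\pi_1(S)$. So the component contains two loops, based at one point $q$, that do not commute in $\pi_1(S)$. Their images under $u_n$ have bounded length. They cannot lie together in a cusp of $M$, so one of them meets the compact core. Hence $u_n(q)$ stays in a bounded set, and by the gradient bound so do the images of any compact subset of the component.

By Theorem \ref{interior}, a subsequence of $u_n$ converges in $C^\infty_{\rm loc}$ to a harmonic map $u:(S\setminus C,\sigma)\to M$. Fatou's lemma gives
\begin{equation}\label{upper}
\Area(u)\le E(u,\sigma)\le a.
\end{equation}

\subsection{No curve is pinched}

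\begin{pro}\label{empty}
The set $C$ is empty.
\end{pro}

\begin{proof}
Suppose not. Choose disjoint closed cusp neighborhoods of the ends of $S\setminus C$. Each curve of $C$, together with the two neighborhoods adjacent to it, forms a closed annulus in $S$. Let $K\subset S\setminus C$ be the complement of the interiors of these annuli. Since $K$ is compact, we can fix $n$ so large that $u_n|_K$ is homotopic to $u|_K$. By homotopy extension, $u_n$ is homotopic to a continuous map $F:S\to M$ with $F=u$ on $K$.

Let $A$ be one of the annuli. Identify each of its two cusps conformally with $Z$, orienting the two boundary circles in parallel. Identify $A$ with $[0,1]\times S^1$ compatibly with these boundary parametrizations. Since $F$ is incompressible, it takes the core of $A$ to a nontrivial element $\gamma\in\Gamma$, and $F|_A$ lifts to
\[
\widetilde F:A\to Y=\HH^3/\langle\gamma\rangle.
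\]
The restrictions of $u$ to the two cusps lift to maps $v_1,v_2:Z\to Y$ whose boundary loops are those of $\widetilde F$. They have finite energy by \eqref{upper}. Lemma \ref{tent} gives a Lipschitz map $w:A\to Y$ with
\[
w=\widetilde F\ \text{ on }\partial A,\qquad \Area(w)<\Area(u|_{A\setminus C}).
\]

The paths $w(\cdot,0)$ and $\widetilde F(\cdot,0)$ have the same endpoints, so they differ by a power of $\gamma$. Replacing $w(s,\theta)$ by $w(s,\theta+ks)$ for a suitable $k\in\Z$ makes them homotopic relative to their endpoints, and changes neither the area nor the boundary values of $w$. Cutting $A$ along $[0,1]\times\{0\}$ leaves a disk, and $\pi_2(Y)=0$. Hence $w$ is now homotopic to $\widetilde F$ relative to $\partial A$.

On each annulus, replace $F$ by the projection of $w$ to $M$. We obtain a Lipschitz map homotopic to $u_n$ with area strictly less than $\Area(u)\le a$. This contradicts \eqref{lower}.
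\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{empty}, $u_n\to u$ smoothly on all of $S$. Fix $n$ so large that $u$ is homotopic to $u_n$. By \eqref{lower} and \eqref{upper},
\[
\Area(u)=E(u,\sigma)=a.
\]
So the harmonic map $u$ is incompressible, least area and weakly conformal.

Write $u=u'\circ p$ as in Theorem \ref{branch}. Since $u$ is injective on $\pi_1$, so is $p$. The cover $S''$ of $S'$ corresponding to $p_*\pi_1(S)$ is thus a closed surface of the same genus as $S$, and $p$ lifts to a branched covering $S\to S''$. As the genus is at least two, the Riemann--Hurwitz formula shows that this lift is unbranched. So $p$ is a local homeomorphism, and $u$ has no false branch points. It has no true ones either, by Theorem \ref{branch}(1).

Hence $u\circ\phi_n^{-1}$ is a minimal immersion of area $a$ homotopic to $f$.
\end{proof}

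\begin{proof}[Proof of Corollary \ref{embedded}]
By \cite[Theorem 5.1]{FHS83}, in a closed orientable irreducible Riemannian 3-manifold, a least area incompressible immersion of $S$ that is homotopic to a two-sided embedding either is an embedding or double covers an embedded one-sided surface.

Let $u$ be the immersion given by Theorem \ref{main}. Choose a compact core $N\subset M$ whose interior contains a homotopy from $f$ to $u$. Enlarge the metric near $\partial N$, away from $u(S)$, so that it is a product on a collar. The double of $N$ is closed, orientable and irreducible. Folding it onto $(N,g)$ does not increase area, so $u$ is incompressible and least area in the double.

The non-separating surface $f(S)$ is nonzero in $H_2(M;\Z/2)$, so $u$ is not a double cover. Thus $u$ is an embedding. Finally, homotopic closed orientable incompressible embedded surfaces in $N$ are isotopic \cite[Corollary 5.5]{Wal68}.
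\end{proof}

\end{document}
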